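\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage[title]{appendix}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\BR}{BR}

\title{Ambiguous Commitment: Three Actions Are Already Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a leader who commits to a set of mixed strategies, and many followers who each maximize their worst-case payoff over that set. An optimal commitment can be approximated in polynomial time when the leader has two actions, and the problem is known to be NP-hard when her number of actions grows with the number of followers. This paper settles the cases in between. I show that the problem is NP-hard, even up to an additive constant, as soon as the leader has three actions. With seven actions it is complete for the existential theory of the reals, and with ten it has no constant-factor approximation unless $\mathrm{P}=\mathrm{NP}$. By contrast, the best \emph{unambiguous} commitment can be found in polynomial time for every fixed number of actions.
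\end{abstract}

\newpage
\section{Introduction}
A leader who commits publicly to an inspection policy or a patrol schedule shapes the behavior of everyone who observes it. In the standard model she commits to one mixed strategy \citep{CS}. If her audience is ambiguity averse, she has another option. She can commit to a \emph{set} of mixed strategies and leave the choice from that set to a device that nobody can predict. When all players have maxmin preferences \citep{GS} and may randomize, this option is worthless against a single follower. Against several it can be valuable, because each follower guards against a different element of the set. Can the leader find the best set to commit to?

\citet*{CDR} (CDR below) introduced this problem. They show that ambiguity can improve the leader's payoff by an unbounded factor, and they prove two computational results. If the leader has $n=2$ actions, an approximately optimal commitment can be computed in time polynomial in the number $k$ of followers and in the number of their actions. If $n=\Omega(k)$, the problem is NP-hard. This leaves open the case of a leader with a few instruments and a large audience. There is reason to expect that case to be tractable, since without ambiguity it is solvable in polynomial time for every fixed $n$.\footnote{Let ties favor the leader. The strategies that induce a given profile of pure responses form a polytope, bounded by the followers' indifference hyperplanes and the facets of the simplex. The leader's payoff is linear on it. Some optimum is therefore the intersection of $n-1$ of these hyperplanes, and there are polynomially many such points.}

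This paper shows that the tractability found by CDR \textbf{ends at two actions}. By Theorem \ref{thm:three}, approximating the leader's value up to an additive constant is NP-hard when she has three actions. This holds even if every follower has two actions, and under every tie-breaking rule.

The difficulty comes from the fact that a maxmin follower reacts to the shape of the commitment. Some followers behave well only if the set reaches far enough in some direction, and others only if it stays out of some region. Convexity ties these demands together, as the next example shows.

\begin{example}\label{ex:patrol}
A police chief patrols one of three districts: North, South or Center. Each district has a thief, who gets $0$ by staying home. If he steals, he gets $-1$ when his district is patrolled and $9$ otherwise. A street vendor gets $0$ by staying home and may set up in North or South, with the following payoffs:
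\begin{center}
\begin{tabular}{cccc}
 & patrol North & patrol South & patrol Center\\
\hline
set up in North & $-3$ & $2$ & $2$\\
set up in South & $2$ & $-3$ & $2$
\end{tabular}
\end{center}
The chief gains $1$ for each thief who stays home and $1$ if the vendor sets up.
\end{example}

A thief can be deterred only if his district may be patrolled with probability at least $0.9$. One mixed strategy therefore deters at most one thief and earns the chief at most $2$. If she commits to all mixtures of North and Center, two thieves stay home and the vendor sets up in South, so she earns $3$. She cannot earn more. A convex set that deters the thieves in North and South contains a strategy that patrols each of those districts with probability at least $0.45$, and fear of that strategy keeps the vendor at home. The chief thus has to select which followers to satisfy. With many followers, there is room for a hard selection problem even inside a triangle.

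\bigskip

Theorems \ref{thm:approx} and \ref{thm:etr} show that a few more actions make the problem much harder. Unless $\mathrm{P}=\mathrm{NP}$, there is no polynomial-time approximation scheme with five actions and no constant-factor approximation with ten. With seven actions and ties broken in the leader's favor, deciding whether she can reach a given payoff is complete for the existential theory of the reals. This also identifies the exact complexity of the unrestricted problem under that tie-breaking rule.

Section \ref{sec:lit} places these results in the literature. Section \ref{sec:model} sets out the game and describes best responses. Section \ref{sec:main} contains the theorems, and Section \ref{sec:scope} discusses their scope. The proofs of Theorems \ref{thm:approx} and \ref{thm:etr} are in the appendices.

\subsection{Related Literature}\label{sec:lit}
Deliberate ambiguity has been studied in mechanism design \citep*{DKM}, persuasion \citep*{BLL} and contracting \citep*{DFPS}. A recurring finding is that it loses its force against one agent who can randomize and who optimizes ex ante. \citet{Cheng} proves this for persuasion by observing that a maxmin best response is part of a saddle point, and so is also a best response to one element of the ambiguous set. \citet{DFPS} prove a result of this kind for contracts, and CDR for general Stackelberg games. Lemma \ref{lem:saddle} below is the saddle-point argument of \citet{Cheng}, which I apply to each follower separately.

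The model is that of CDR, whose hardness result is the closest predecessor of this paper. It reduces from vertex cover and needs the number of leader actions to grow with the graph. Hardness results for unambiguous commitment against many types or followers likewise use a growing number of leader actions \citep*{CS,DMG}, and public persuasion also becomes easier when the number of states is fixed \citep{Xu}. \citet*{DFR} obtain hardness for ambiguous contracts from a different source, a limit on the size of the ambiguous set. No such limit is imposed here.

The reductions use several standard tools. These are the neighborliness of the moment curve \citep{Gale}, the conflict graph of \citet{FGLSS}, and the normal form for real polynomial systems due to \citet*{AAM}. Theorem \ref{thm:etr} is similar in spirit to the universality theorem of \citet*{DHM} for nested polytopes, but does not use it.

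\section{The Ambiguous Commitment Game}\label{sec:model}
There is a leader with $n$ actions and there are $k$ followers. Write $\Delta_n$ for the set of the leader's mixed strategies. Follower $f$ has a finite action set $A_f$. If the leader plays $p\in\Delta_n$ and $f$ plays $q_f\in\Delta(A_f)$, then $f$ receives $U_f(p,q_f)$ and the leader receives $L_f(p,q_f)$ from their interaction. Both functions are bilinear and are given by matrices of rational numbers, written in binary. The game proceeds as follows.
\begin{enumerate}
\item The leader announces a \emph{commitment}, a nonempty closed convex set $P\subseteq\Delta_n$.
\item Each follower $f$ chooses a strategy in
\[
\BR_f(P)=\arg\max_{q_f\in\Delta(A_f)}\ \min_{p\in P}U_f(p,q_f).
\]
\item The leader evaluates the profile $q=(q_1,\dots,q_k)$ by
\[
W(P,q)=\min_{p\in P}\sum_{f}L_f(p,q_f).
\]
\end{enumerate}
With $\BR(P)=\prod_f\BR_f(P)$, the leader's values under favorable and adverse tie-breaking are
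\[
W^+=\sup_P\max_{q\in\BR(P)}W(P,q),\qquad W^-=\sup_P\min_{q\in\BR(P)}W(P,q).
\]
Her value under any tie-breaking rule lies between $W^-$ and $W^+$.

\begin{lemma}\label{lem:saddle}
A strategy $q_f$ belongs to $\BR_f(P)$ if and only if there is a point $p_f\in P$ such that
\begin{enumerate}[(i)]
\item every action in the support of $q_f$ is optimal against $p_f$, and
\item $p_f$ minimizes $U_f(\cdot,q_f)$ over $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_f$ minimize $\max_a U_f(\cdot,a)$ over $P$, and call the minimum $v$. Since $U_f$ is bilinear and both strategy sets are compact and convex, the minimax theorem \citep{Sion} shows that $v$ is also the follower's maxmin payoff. For $q_f\in\BR_f(P)$,
\[
v=\min_{p\in P}U_f(p,q_f)\le U_f(p_f,q_f)\le\max_aU_f(p_f,a)=v,
\]
which gives (i) and (ii). Conversely, under (i) and (ii) no strategy guarantees more than $\max_aU_f(p_f,a)=U_f(p_f,q_f)$, and $q_f$ guarantees this amount.
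\end{proof}

Replacing $P$ by $\conv\{p_1,\dots,p_k\}$ preserves (i) and (ii) for every follower and cannot lower the leader's payoff. Hence $W^+$ is the value of the following program, in which $p_f\in\Delta_n$ and $q_f\in\Delta(A_f)$:
\begin{equation}\label{eq:program}
\begin{aligned}
&\max_{(p_f,q_f)_f} && \min_{g}\ \sum_f L_f(p_g,q_f),\\
&\text{subject to} && U_f(p_f,a)\le U_f(p_f,q_f)\le U_f(p_g,q_f)\quad\text{for all } f,\ g \text{ and } a\in A_f.
\end{aligned}
\end{equation}
Here $g$ also ranges over followers. The feasible set is nonempty and compact, so the maximum is attained.

All the hard instances will be \emph{counting games}. In such a game some actions of each follower are \emph{rewarded}, and $L_f(p,q_f)$ is the probability that $q_f$ assigns to them. A follower \emph{passes} if this probability is positive. The leader's payoff is then at most the number of followers who pass.

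It is convenient to identify $\Delta_n$ with a full-dimensional simplex $\Sigma\subset\R^{n-1}$ with rational vertices. Every rational affine function on $\Sigma$ is the payoff of a possible follower action, whose matrix entries are the values of the function at the vertices. Many of the followers below have the following form.

\begin{lemma}\label{lem:safe}
Suppose a follower has a safe action with payoff $0$ and risky actions with affine payoffs $g_1,\dots,g_r$. Let $\mu=\min_{p\in P}\max_j g_j(p)$.
\begin{enumerate}[(i)]
\item If $\mu<0$, the safe action is the only best response.
\item If $\mu>0$, every best response uses only risky actions.
\item If $\mu=0$, the safe action and some mixture of risky actions are both best responses.
\end{enumerate}
Moreover, $\mu\ge0$ if and only if some convex combination of $g_1,\dots,g_r$ is nonnegative on $P$.
\end{lemma}

\begin{proof}
For a probability vector $\theta$, put $g_\theta=\sum_j\theta_jg_j$. The minimax theorem gives $\mu=\max_\theta\min_{p\in P}g_\theta(p)$. A strategy that plays $\theta$ with probability $\lambda$ and is safe otherwise guarantees $\lambda\min_{p\in P}g_\theta(p)$. All the claims follow.
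\end{proof}

\section{No Efficient Algorithm beyond Two Actions}\label{sec:main}
The first theorem gives hardness for the smallest number of actions not covered by the algorithm of CDR.

\begin{theorem}\label{thm:three}
Given an integer $w$ and a counting game in which the leader has three actions and every follower has two, it is NP-hard to distinguish the case $W^-\ge w$ from the case $W^+\le w-1$.
\end{theorem}

Thus, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm approximates the leader's value with additive error below $1/2$, whatever the tie-breaking rule. In particular, none achieves error $\varepsilon$ in time polynomial in the input size and $1/\varepsilon$. Duplicating a leader action changes nothing in the game, so this and all later hardness results extend to every larger $n$.

The idea of the proof is as follows. With three actions a commitment is a planar convex set, and the followers will respond only to its support function $\varphi$. A follower with two actions can compare either the value or the derivative of $\varphi$ with a threshold. Derivative tests force $\varphi$ to be almost linear on each of $N$ intervals, with one of two possible slopes. Value tests fix the total increase of $\varphi$. Choosing the slopes then amounts to choosing a set of numbers with a prescribed sum.

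\subsection{Proof of Theorem \ref{thm:three}}
\begin{proof}[Proof of Theorem \ref{thm:three}]
The reduction is from Subset Sum, which is NP-hard \citep{Karp}. Given positive integers $a_1,\dots,a_N$ and $T$, it asks whether $\sum_{i\in I}a_i=T$ for some $I\subseteq\{1,\dots,N\}$. Put
\[
c_i=\sum_{j<i}a_j\quad(1\le i\le N+1),\qquad S=c_{N+1},\qquad H=T+\sum_{i=1}^Nc_i,\qquad \eta=\frac1{8NS}.
\]
Let $\Sigma\subset\R^2$ be the triangle with vertices $(0,0)$, $(2S,0)$ and $(0,2NS)$. For a commitment $P\subseteq\Sigma$, define
\[
\varphi(\sigma)=\max_{(x,y)\in P}(\sigma x-y),\qquad\sigma\in\R.
\]
This function is convex. Its right derivative $\varphi'$ is nondecreasing and takes values in $[0,2S]$.

\medskip\noindent\emph{Derivative tests.}
Given $\sigma_1<\sigma_2$ and $\xi$, consider a follower whose first and second actions pay $y-\sigma_1(x-\xi)$ and $y-\sigma_2(x-\xi)$. His mixed strategies correspond to the numbers $\sigma\in[\sigma_1,\sigma_2]$, and $\sigma$ guarantees $\sigma\xi-\varphi(\sigma)$. His best responses are the maximizers of this concave function on $[\sigma_1,\sigma_2]$.

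In a \emph{lower test} the first action is rewarded. If the follower passes, there is a maximizer $\sigma<\sigma_2$, so $\varphi'(\sigma)\ge\xi$. In an \emph{upper test} the second action is rewarded. If the follower passes, there is a maximizer $\sigma>\sigma_1$, at which the left derivative of $\varphi$ is at most $\xi$. By convexity,
\begin{equation}\label{eq:tests}
\begin{aligned}
\text{a lower test passes}\ &\Longrightarrow\ \varphi'\ge\xi\ \text{ on }[\sigma_2,\infty),\\
\text{an upper test passes}\ &\Longrightarrow\ \varphi'\le\xi\ \text{ on }(-\infty,\sigma_1].
\end{aligned}
\end{equation}
Conversely, suppose $\varphi$ is affine on $[\sigma_1,\sigma_2]$ with slope $d$. Then the first action is the only best response if $d>\xi$, and the second is the only best response if $d<\xi$.

For each $i\in\{1,\dots,N\}$ the game has four such followers:
\begin{itemize}
\item two lower tests on $[i-1,\,i-1+\eta]$, with thresholds $c_i-\eta$ and $c_{i+1}-\eta$;
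\item two upper tests on $[i-\eta,\,i]$, with thresholds $c_i+\eta$ and $c_{i+1}+\eta$.
\end{itemize}

\noindent\emph{Value tests.}
Given $\sigma$ and $b$, consider a follower with a safe action and one risky action paying $y-\sigma x+b$. In Lemma \ref{lem:safe}, $\mu=b-\varphi(\sigma)$. If the risky action is rewarded, he can pass only when $\varphi(\sigma)\le b$, and he plays it surely when the inequality is strict. Rewarding the safe action tests $\varphi(\sigma)\ge b$ in the same way. The game has four value tests, for the four inequalities
\begin{equation}\label{eq:values}
-\eta\le\varphi(0)\le\eta,\qquad H-\eta\le\varphi(N)\le H+\eta.
\end{equation}
This completes the construction, which takes polynomial time. Set $w=3N+4$.

\medskip\noindent\emph{A solution gives $W^-\ge w$.}
Suppose $\sum_{i\in I}a_i=T$. Let $d_i=c_{i+1}$ for $i\in I$ and $d_i=c_i$ otherwise, and let $D_i=d_1+\dots+d_i$. Then $0\le d_1\le\dots\le d_N\le S$ and $D_N=H$. Take
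\[
P=\conv\{(d_i,\ i\,d_i-D_i):1\le i\le N\}.
\]
These points lie in $[0,S]\times[0,NS]\subseteq\Sigma$, and
\[
\varphi(\sigma)=\max_i\big(D_i+(\sigma-i)d_i\big).
\]
Because the $d_i$ are nondecreasing, the $i$th term is maximal on $[i-1,i]$. So $\varphi$ has slope $d_i$ there, $\varphi(0)=0$ and $\varphi(N)=H$.

All four inequalities in \eqref{eq:values} are strict. If $d_i=c_i$, the first lower test and both upper tests for $i$ have their rewarded action as the only best response. If $d_i=c_{i+1}$, the same holds for both lower tests and the second upper test. The leader therefore earns at least $3N+4$ however ties are broken.

\medskip\noindent\emph{$W^+>w-1$ gives a solution.}
Suppose some commitment and best responses earn more than $3N+3$. Then at least $3N+4$ followers pass. Since $c_{i+1}-\eta>c_i+\eta$, \eqref{eq:tests} shows that the second lower test and the first upper test for $i$ cannot both pass. Hence exactly three derivative tests pass for every $i$, and all four value tests pass.

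The three tests that pass for $i$ are the first lower test, the second upper test, and one of the other two. In either case, \eqref{eq:tests} yields $d_i\in\{c_i,c_{i+1}\}$ with
\[
|\varphi'-d_i|\le\eta\quad\text{on }[i-1+\eta,\ i-\eta].
\]
The rest of $[i-1,i]$ has length $2\eta$, and $|\varphi'-d_i|\le2S$ there. Integrating,
\[
|\varphi(i)-\varphi(i-1)-d_i|\le\eta+4\eta S\le5\eta S.
\]
Let $I=\{i:d_i=c_{i+1}\}$. Summing over $i$ and using \eqref{eq:values},
\[
\Big|\sum_{i\in I}a_i-T\Big|=\Big|\sum_{i=1}^Nd_i-H\Big|\le5\eta NS+2\eta<1.
\]
The left side is an integer, so it is zero.
\end{proof}

\subsection{On Strengthening Theorem \ref{thm:three}}
The gap in Theorem \ref{thm:three} is one unit out of $3N+4$, and the reduction relies on large numbers. One might therefore still hope to obtain most of the leader's value. The next theorem rules this out when she has a few more actions.

\begin{theorem}\label{thm:approx}
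Unless $\mathrm{P}=\mathrm{NP}$, under every tie-breaking rule the leader's value in counting games
\begin{enumerate}[(i)]
\item has no polynomial-time approximation scheme when she has five actions, and
\item cannot be approximated within any constant factor in polynomial time when she has ten actions.
\end{enumerate}
\end{theorem}

Part (i) extends the conflict in Example \ref{ex:patrol} to an arbitrary graph. In four dimensions one can place any number of points so that every pair spans an edge of their convex hull, and a vendor can be placed at the midpoint of any such edge. Part (ii) uses both conditions in Lemma \ref{lem:saddle} at once. One follower can demand that the commitment contain a given point \emph{and} lie in a given half-space. In nine dimensions such demands express the consistency of partial solutions to a constraint satisfaction problem. Appendix \ref{app:approx} gives the details.

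In the preceding results the leader faces a discrete choice. The last theorem shows that her problem also contains continuous choices of full generality. Recall that $\ER$ is the class of problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities with integer coefficients has a real solution. It contains NP.

\begin{theorem}\label{thm:etr}
Given a game and a rational number $w$, deciding whether $W^+\ge w$ is $\ER$-complete. It remains so for counting games in which the leader has seven actions.
\end{theorem}

Membership in $\ER$ follows from program \eqref{eq:program}. For hardness, each variable is represented by the place where the commitment meets a segment. Each constraint is represented by a follower, whose ability to hedge supplies the multiplication. The proof is in Appendix \ref{app:etr}. It has the following consequence for the form of good commitments.

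\begin{example}
Apply the construction of Appendix \ref{app:etr} to the system $x_1=1$, $x_2+x_1=x_3$, $x_2x_3=1$. Its only solution in $[1/2,2]^3$ has $x_2=(\sqrt5-1)/2$. In the resulting game $W^+=k$, but no polytope with rational vertices earns more than $k-1$.
\end{example}

Indeed, a polytope that earns more than $k-1$ meets the segment of every variable. If its vertices are rational, each intersection contains a rational point. The proof would turn these points into a rational solution of the system.

\section{Scope of the Results}\label{sec:scope}
For every fixed $n\ge3$, allowing ambiguity turns a polynomial-time problem into an NP-hard one. This section records which assumptions matter for that conclusion and which questions remain.

\paragraph{The Leader's Attitude toward Ambiguity Is Irrelevant.}
In a counting game the leader's payoff does not depend on which element of $P$ is played. The theorems therefore hold whether she evaluates $P$ by its worst element, its best element or any average. They also hold if she must be indifferent among the elements of $P$, which is the consistency requirement of \citet{DKM} and \citet{DFPS}.

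\paragraph{Followers Must Respond to Small Differences.}
The reductions use followers with weak incentives. Some use of small payoff differences is unavoidable, because a fixed tolerance makes every fixed dimension tractable.

\begin{proposition}
Fix $n$ and a rational $\delta>0$, and let all entries of the payoff matrices lie in $[0,1]$. One can compute in polynomial time a commitment $P$ and a profile $q$ such that each $q_f$ guarantees follower $f$ his maxmin payoff up to $2\delta$, and $W(P,q)\ge W^+-\delta k$.
\end{proposition}

\begin{proof}
Fix a finite set $G\subset\Delta_n$ of rational points that comes within $\ell_1$-distance $\delta$ of every point of $\Delta_n$. For each nonempty subset of $G$, let $P$ be its convex hull. Linear programs compute the followers' maxmin payoffs at $P$. One more maximizes $W(P,q)$ over the profiles that guarantee these payoffs up to $2\delta$. Return the best pair found.

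To bound its value, take a solution of \eqref{eq:program} and move each $p_f$ to a nearest point of $G$. The payoff guaranteed by any follower strategy changes by at most $\delta$, so each $q_f$ remains optimal up to $2\delta$. The leader's payoff changes by at most $\delta k$.
\end{proof}

\paragraph{Only the First Threshold Is Known to Be Sharp.}
Together with the algorithm of CDR, Theorem \ref{thm:three} locates the onset of hardness exactly. I do not know whether five, seven and ten are the smallest numbers for which Theorems \ref{thm:approx} and \ref{thm:etr} hold. In particular, the results do not exclude a polynomial-time approximation scheme for counting games with three or four actions, provided its running time is not polynomial in $1/\varepsilon$.

\begin{thebibliography}{99}

\bibitem[Abrahamsen et al.(2022)Abrahamsen, Adamaszek, and Miltzow]{AAM}
Abrahamsen, M., A. Adamaszek, and T. Miltzow (2022). The art gallery problem is $\exists\mathbb{R}$-complete. \emph{Journal of the ACM} 69(1).

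\bibitem[Alimonti and Kann(2000)]{AK}
Alimonti, P. and V. Kann (2000). Some APX-completeness results for cubic graphs. \emph{Theoretical Computer Science} 237, 123--134.

\bibitem[Arora et al.(1998)]{ALMSS}
Arora, S., C. Lund, R. Motwani, M. Sudan, and M. Szegedy (1998). Proof verification and the hardness of approximation problems. \emph{Journal of the ACM} 45(3), 501--555.

\bibitem[Beauch\^ene et al.(2019)Beauch\^ene, Li, and Li]{BLL}
Beauch\^ene, D., J. Li, and M. Li (2019). Ambiguous persuasion. \emph{Journal of Economic Theory} 179, 312--365.

\bibitem[Cheng(2020)]{Cheng}
Cheng, X. (2020). Ambiguous persuasion: An ex-ante formulation. arXiv preprint.

\bibitem[Collina et al.(2024)Collina, Derr, and Roth]{CDR}
Collina, N., R. Derr, and A. Roth (2024). The value of ambiguous commitments in multi-follower games. arXiv:2409.05608.

\bibitem[Conitzer and Sandholm(2006)]{CS}
Conitzer, V. and T. Sandholm (2006). Computing the optimal strategy to commit to. \emph{ACM Conference on Electronic Commerce}, 82--90.

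\bibitem[De Nittis et al.(2018)De Nittis, Marchesi, and Gatti]{DMG}
De Nittis, G., A. Marchesi, and N. Gatti (2018). Computing the strategy to commit to in polymatrix games. arXiv:1807.11914.

\bibitem[Di Tillio et al.(2017)Di Tillio, Kos, and Messner]{DKM}
Di Tillio, A., N. Kos, and M. Messner (2017). The design of ambiguous mechanisms. \emph{Review of Economic Studies} 84(1), 237--276.

\bibitem[Dobbins et al.(2019)Dobbins, Holmsen, and Miltzow]{DHM}
Dobbins, M. G., A. Holmsen, and T. Miltzow (2019). A universality theorem for nested polytopes. arXiv preprint.

\bibitem[D\"utting et al.(2024)D\"utting, Feldman, Peretz, and Samuelson]{DFPS}
D\"utting, P., M. Feldman, D. Peretz, and L. Samuelson (2024). Ambiguous contracts. \emph{Econometrica} 92(6).

\bibitem[D\"utting et al.(2025)D\"utting, Feldman, and Rashti]{DFR}
D\"utting, P., M. Feldman, and Y. Rashti (2025). Succinct ambiguous contracts. arXiv:2503.02592.

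\bibitem[Feige et al.(1996)]{FGLSS}
Feige, U., S. Goldwasser, L. Lov\'asz, S. Safra, and M. Szegedy (1996). Interactive proofs and the hardness of approximating cliques. \emph{Journal of the ACM} 43(2), 268--292.

\bibitem[Gale(1963)]{Gale}
Gale, D. (1963). Neighborly and cyclic polytopes. \emph{Proceedings of Symposia in Pure Mathematics} 7, 225--232.

\bibitem[Gilboa and Schmeidler(1989)]{GS}
Gilboa, I. and D. Schmeidler (1989). Maxmin expected utility with non-unique prior. \emph{Journal of Mathematical Economics} 18(2), 141--153.

\bibitem[Karp(1972)]{Karp}
Karp, R. M. (1972). Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 85--103. Plenum.

\bibitem[Raz(1998)]{Raz}
Raz, R. (1998). A parallel repetition theorem. \emph{SIAM Journal on Computing} 27(3), 763--803.

\bibitem[Sion(1958)]{Sion}
Sion, M. (1958). On general minimax theorems. \emph{Pacific Journal of Mathematics} 8(1), 171--176.

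\bibitem[Xu(2020)]{Xu}
Xu, H. (2020). On the tractability of public persuasion with no externalities. \emph{ACM-SIAM Symposium on Discrete Algorithms}.

\end{thebibliography}

\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\begin{appendices}

\section{The Proof of Theorem \ref{thm:approx}}\label{app:approx}
Each part follows from a reduction that determines the leader's value exactly. Distances are measured in the supremum norm. In each construction, $\Sigma$ is any rational simplex of polynomial description length that contains the points named.

\subsection{Five Actions}
\begin{lemma}\label{lem:five}
Given a graph with edge set $E$ and independence number $\alpha$, one can construct in polynomial time a counting game with five leader actions and $W^-=W^+=|E|+\alpha$.
\end{lemma}

\begin{proof}
Let the vertices be $1,\dots,N$. Put $z_v=(v,v^2,v^3,v^4)\in\R^4$ and $\eta=1/(10(N+1)^6)$. For an edge $e=uv$, let $m_e=(z_u+z_v)/2$. All followers have the form in Lemma \ref{lem:safe}.
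\begin{itemize}
\item The follower of vertex $v$ has the eight risky payoffs $\pm(p-z_v)_j-\eta$, for $j=1,\dots,4$, and his safe action is rewarded. For him, $\mu=\dist(z_v,P)-\eta$.
\item The follower of edge $e$ has the eight risky payoffs $\pm(p-m_e)_j-2\eta$, and these actions are rewarded. For him, $\mu=\dist(m_e,P)-2\eta$.
\end{itemize}

Fix a commitment and best responses, and let $C$ be the set of vertices whose followers pass. Then $\dist(z_v,P)\le\eta$ for $v\in C$. If both ends of $e$ lie in $C$, convexity gives $\dist(m_e,P)\le\eta$, so the follower of $e$ does not pass. Writing $e(C)$ for the number of such edges, the leader earns at most $|C|+|E|-e(C)$. Deleting one end of each of these edges leaves an independent set, so $|C|-e(C)\le\alpha$. Thus $W^+\le|E|+\alpha$.

Now let $C$ be a maximum independent set and $P=\conv\{z_v:v\in C\}$. The follower of each $v\in C$ has $\mu<0$. Take an edge $e=uv$, labeled so that $u\notin C$. The polynomial
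\[
\chi(t)=N^2(t-u)^2(t-v)^2+(t-u)^2
\]
defines an affine function $g$ on $\R^4$ with $g(t,t^2,t^3,t^4)=\chi(t)$. At every vertex other than $u$ we have $\chi\ge(u-v)^2$, so $g\ge(u-v)^2$ on $P$. On the other hand, $g(m_e)=(u-v)^2/2$. The absolute values of the coefficients of $\chi$ sum to at most $2(N+1)^6$. Hence
\[
\dist(m_e,P)\ge\frac1{4(N+1)^6}>2\eta,
\]
and the follower of $e$ has $\mu>0$. Lemma \ref{lem:safe} now gives $W^-\ge|E|+\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}(i)]
Unless $\mathrm{P}=\mathrm{NP}$, the independence number of graphs of maximum degree three has no polynomial-time approximation scheme \citep{AK}. In such a graph $|E|\le3N/2\le6\alpha$. An estimate of $|E|+\alpha$ with relative error $\varepsilon$ therefore gives an estimate of $\alpha$ with relative error at most $7\varepsilon$.
\end{proof}

\subsection{Ten Actions}
Suppose that for each $v$ in a nonempty finite set $V$ we are given a point $z_v\in\mathbb{Z}^d$ and an affine function $\ell_v$ with integer coefficients and $\ell_v(z_v)=0$. Call $C\subseteq V$ \emph{compatible} if $\ell_v(z_u)\ge0$ for all $u,v\in C$.

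\begin{lemma}\label{lem:flags}
One can construct in polynomial time a counting game with $d+1$ leader actions in which $W^-$ and $W^+$ both equal the largest size of a compatible set.
\end{lemma}

\begin{proof}
Let $D$ be the diameter of $\Sigma$. Let $\Lambda$ bound the $\ell_1$-norm of the linear part of every $\ell_v$, and put $\eta=1/(2\Lambda+D+1)$. There is one follower for each $v\in V$. He has a rewarded action with payoff $\ell_v(p)$, and $2d$ other actions with payoffs
\[
\ell_v(p)+\eta\big(\pm(p-z_v)_j-\eta\big),\qquad j=1,\dots,d.
\]

Let $C$ be a nonempty compatible set and $P=\conv\{z_v:v\in C\}$. For $v\in C$, the rewarded action guarantees $0$, whereas every other action pays $-\eta^2$ at $z_v\in P$. The rewarded action is therefore the only best response, and $W^-\ge|C|$.

Conversely, fix a commitment and best responses, and let $C$ be the set of followers who pass. For $v\in C$, take $p_v$ from Lemma \ref{lem:saddle}. The rewarded action is optimal against $p_v$, so $\|p_v-z_v\|\le\eta$. Also $p_v$ minimizes $U_v(\cdot,q_v)$ over $P$, and $U_v(\cdot,q_v)-\ell_v$ is $\eta$-Lipschitz. Hence every $p\in P$ satisfies
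\[
\ell_v(p)\ge\ell_v(p_v)-\eta D\ge-\eta(\Lambda+D).
\]
Taking $p=p_u$ for $u\in C$ gives $\ell_v(z_u)\ge-\eta(2\Lambda+D)>-1$. Since $\ell_v(z_u)$ is an integer, it is nonnegative. So $C$ is compatible, and the leader earns at most $|C|$.
\end{proof}

An instance of Label Cover consists of a simple bipartite graph, a label set $\{1,\dots,K\}$, and a map $\pi_{xy}$ from labels to labels for each edge $xy$. A labeling of the vertices satisfies $xy$ if $\pi_{xy}$ sends the label of $x$ to the label of $y$. The PCP theorem and parallel repetition give the following result \citep{ALMSS,Raz}. For every $\varepsilon>0$ there is a $K$ for which it is NP-hard to distinguish instances where some labeling satisfies all edges from instances where none satisfies more than a fraction $\varepsilon$ of them.

\begin{proof}[Proof of Theorem \ref{thm:approx}(ii)]
Number the vertices on each side by positive integers. Let $V$ consist of the tuples $v=(x_v,y_v,a_v,b_v)$ such that $x_vy_v$ is an edge, $a_v$ is a label, and $b_v=\pi_{x_vy_v}(a_v)$. Put $M=3K^2$, and for $u,v\in V$ define
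\begin{align*}
A&=M(x_v-x_u)^2+a_v-a_u,\\
B&=M(y_v-y_u)^2+b_v-b_u,\\
F_v(u)&=A\,(2B+1)+2K(a_v-a_u).
\end{align*}
For fixed $v$, the number $A$ is an integer combination of $1$, $x_u$ and $Mx_u^2-a_u$. Likewise $B$ is an integer combination of $1$, $y_u$ and $My_u^2-b_u$. Multiply each entry of the first triple by each entry of the second, discard the product $1\cdot1$, and append $a_u$. This gives a point $z_u\in\mathbb{Z}^9$ such that $F_v(u)=\ell_v(z_u)$ for an integer affine function $\ell_v$. Clearly $F_v(v)=0$. The sign of $F_v(u)$ is determined as follows.
\begin{itemize}
\item If $x_u=x_v$, then $F_v(u)=(a_v-a_u)(2B+1+2K)$. Since $B>-K$, this has the sign of $a_v-a_u$.
\item If $x_u\ne x_v$, then $A>2K^2>2K|a_v-a_u|$, so $F_v(u)$ has the sign of the odd integer $2B+1$. It is negative exactly when $y_u=y_v$ and $b_v<b_u$.
\end{itemize}
If $x_u=x_v$, $y_u=y_v$ and $a_u=a_v$, then $u=v$. It follows that $\{u,v\}$ is compatible if and only if $u$ and $v$ give the same label to every vertex they share.

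A compatible set thus contains at most one tuple per edge, and it extends to a labeling that satisfies all its edges. Conversely, the edges satisfied by a labeling give a compatible set. By Lemma \ref{lem:flags} with $d=9$, both $W^-$ and $W^+$ equal the largest number of edges that a labeling can satisfy. The hardness of Label Cover completes the proof.
\end{proof}

\section{The Proof of Theorem \ref{thm:etr}}\label{app:etr}
By \eqref{eq:program}, the statement $W^+\ge w$ is equivalent to the solvability of polynomially many inequalities of degree at most two. The problem therefore lies in $\ER$.

For hardness I use the following theorem of \citet{AAM}. It is $\ER$-hard to decide whether a system of equations of the forms
\[
x_i=1,\qquad x_i+x_j=x_l,\qquad x_ix_j=1
\]
has a solution in $[1/2,2]^N$. We may assume that no equation repeats a variable. The equation $x_ix_i=1$ is equivalent to $x_i=1$, and a sum in which $l\in\{i,j\}$ has no solution. In $x_i+x_i=x_l$, replace one occurrence of $x_i$ by a new variable $x'$, and add $x_ix''=1$ and $x'x''=1$ for another new variable $x''$.

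\subsection{Variables and Constraints}
Let $\gamma(t)=(t,t^2,\dots,t^6)$. For $i\in\{1,\dots,N\}$ and $s\in[1/2,2]$, put
\[
z_i(s)=\gamma(i)+\frac{s}{24}\,\gamma'(i)\in\R^6.
\]
Let $Z_i=\{z_i(1)\}$ if the system contains the equation $x_i=1$, and let $Z_i=\{z_i(s):1/2\le s\le2\}$ otherwise. Take a rational simplex $\Sigma\subset\R^6$ containing all these sets, so that the leader has seven actions. The next lemma shows that a payoff can be prescribed freely on three of the segments while remaining nonnegative on all the others.

\begin{lemma}\label{lem:hermite}
Let $J\subseteq\{1,\dots,N\}$ have at most three elements, and let $\rho_i(s)=\alpha_i+\beta_is$ have rational coefficients for each $i\in J$. One can compute in polynomial time an affine function $g$ on $\R^6$ such that, for all $s\in[1/2,2]$,
\[
g(z_i(s))=\rho_i(s)\quad\text{for } i\in J,\qquad g(z_u(s))\ge0\quad\text{for } u\in\{1,\dots,N\}\setminus J.
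\]
\end{lemma}

\begin{proof}
A polynomial $Q$ of degree at most six defines an affine function $g$ by $g(\gamma(t))=Q(t)$. This function satisfies
\[
g(z_u(s))=Q(u)+\frac{s}{24}Q'(u).
\]
Hermite interpolation gives a polynomial $Q_0$ of degree at most five with $Q_0(i)=\alpha_i$ and $Q_0'(i)=24\beta_i$ for $i\in J$. Let $R(t)=\prod_{i\in J}(t-i)^2$. Both $R$ and $R'$ vanish on $J$. At an integer $u\notin J$ we have $R(u)\ge1$ and $|R'(u)|\le6R(u)$, so
\[
R(u)+\frac{s}{24}R'(u)\ge\frac12.
\]
Take $Q=Q_0+MR$, where $M=2\max_{1\le u\le N}\big(|Q_0(u)|+|Q_0'(u)|\big)$.
\end{proof}

Split every sum equation and every product equation into two inequalities. Associate with each inequality the affine functions of $s$ in the following table. They depend on a parameter $\tau=(t,t')\in[1/2,2]^2$.
\begin{center}
\begin{tabular}{cccc}
inequality & $\rho_i^\tau(s)$ & $\rho_j^\tau(s)$ & $\rho_l^\tau(s)$\\
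\hline
$x_i+x_j\le x_l$ & $t-s$ & $t'-s$ & $s-t-t'$\\
$x_i+x_j\ge x_l$ & $s-t$ & $s-t'$ & $t+t'-s$\\
$x_ix_j\le1$ & $t-s$ & $1-ts$ & \\
$x_ix_j\ge1$ & $s-t$ & $ts-1$ &
\end{tabular}
\end{center}
Let $J$ be the set of indices that appear in the inequality. For $x\in[1/2,2]^N$,
\begin{equation}\label{eq:witness}
\text{the inequality holds at }x\iff\text{some }\tau\text{ has }\rho_h^\tau(x_h)\ge0\text{ for all }h\in J.
\end{equation}
For the forward direction take $\tau=(x_i,x_j)$. For the reverse direction, add the three conditions in the first two rows. In the last two rows, multiply the first condition by $x_j>0$ and add the second.

Each entry of the table is affine in $\tau$. So the convex combinations of the four lists $(\rho_h^\tau)_{h\in J}$ at the corners of $[1/2,2]^2$ are exactly the lists for all $\tau$ in that square.

\subsection{The Reduction}
\begin{proof}[Proof of hardness in Theorem \ref{thm:etr}]
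All followers have the form in Lemma \ref{lem:safe}.
\begin{itemize}
\item For each variable $x_i$, write the segment or point $Z_i$ as $\{p:g_j(p)\le0\text{ for all }j\}$, using twelve affine functions. These are the risky payoffs of a follower whose safe action is rewarded.
\item For each inequality, apply Lemma \ref{lem:hermite} to the list at each corner of the square. The four resulting functions are the risky payoffs of a follower whose risky actions are rewarded.
\end{itemize}
By Lemma \ref{lem:safe}, under favorable tie-breaking each follower contributes either $1$ or $0$. The follower of $x_i$ contributes $1$ exactly when $P$ meets $Z_i$. The follower of an inequality contributes $1$ exactly when some convex combination of his risky payoffs is nonnegative on $P$. Let $k$ be the total number of followers.

Suppose $x$ solves the system, and take $P=\conv\{z_i(x_i):1\le i\le N\}$. This set meets every $Z_i$. For each inequality, \eqref{eq:witness} gives a convex combination of the risky payoffs that is nonnegative at $z_h(x_h)$ for $h\in J$. By Lemma \ref{lem:hermite} it is also nonnegative at the other points $z_u(x_u)$, and hence on $P$. Thus $W^+=k$.

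Conversely, suppose some commitment $P$ earns more than $k-1$, so that every follower contributes $1$. For each $i$, choose any $x_i$ with $z_i(x_i)\in P\cap Z_i$. Then $x\in[1/2,2]^N$, and all equations of the form $x_i=1$ hold. For each inequality, some convex combination of the risky payoffs is nonnegative on $P$. At the points $z_h(x_h)$ with $h\in J$, its values are $\rho_h^\tau(x_h)$ for a single $\tau$. By \eqref{eq:witness} the inequality holds at $x$. So $x$ solves the system.

The system is therefore solvable if and only if $W^+\ge k$, and the game is constructed in polynomial time.
\end{proof}

\end{appendices}
\end{document}
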